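\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Birationality of \'etale maps via meridians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nollet, Taylor and Xavier proved by surgery that a local diffeomorphism
from a simply connected manifold to $\C^n$ has degree one if it is a finite
cover off a smooth connected non-bifurcated hypersurface $D$. We give a
one-page proof by path lifting and a single intersection number. It does not
need $D$ to be connected. A separate example shows that $D$ cannot be allowed
to be bifurcated.
\end{abstract}

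\section{Introduction}

A polynomial self-map of $\C^n$ with nowhere zero jacobian is a finite
covering over the complement of some hypersurface, and it is invertible
exactly when this covering has one sheet \cite{BCW}. It is now known that
there can be more sheets when $n\geq 3$ (see \cite[Example 1.1]{EP}). Much
earlier, Kulikov \cite{K} had found a three-sheeted \'etale map from a simply
connected surface to $\C^2$. One therefore looks for conditions on the
hypersurface which leave room for only one sheet.

Let $D\subset\C^n$ have reduced equation $f=0$. By Verdier's theorem
\cite{V} there is a smallest finite set $B_f\subset\C$, containing the
critical values of $f$, such that $f$ is a locally trivial fibration over
$\C-B_f$. As in \cite{NTX}, $D$ is called \emph{non-bifurcated} if
$0\notin B_f$. Such a hypersurface is smooth.

\begin{thm}\label{main}
Let $D\subset\C^n$ be a non-bifurcated hypersurface and let $X$ be a
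connected manifold with $H^1(X,\Z)=0$, for instance a simply connected one.
If a local diffeomorphism $F:X\to\C^n$ is a $d$-sheeted covering over
$\C^n-D$, then $d=1$ or $d=\infty$.
\end{thm}

For $D$ connected, $X$ simply connected and $n>1$, this is the main theorem
of Nollet, Taylor and Xavier \cite[Theorem 1.1]{NTX}. They ask whether $D$
may be reducible, and Theorem \ref{main} says that it may. Their algebraic
applications follow at once, since a local homeomorphism of manifolds whose
fibres all have the same finite cardinality is a covering.

\begin{cor}
Let $F:X\to\C^n$ be an \'etale morphism from a simply connected variety.
If all fibres off a non-bifurcated hypersurface have $\deg F$ points, then
$F$ is birational. If moreover $X=\C^n$, then $F$ is an automorphism by
\cite[Theorem 2.1]{BCW}.
\end{cor}

The proof in \cite{NTX} starts from the wall $A=f^{-1}(\text{a ray})$, whose
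boundary is $D$. It alters $A$ by Whitney moves and handle attachments until
the complement of its closure is simply connected, and then counts sheets
using Alexander duality. We borrow two ideas from it: the wall, and the
principle that a closed component of $F^{-1}(A)$ is incompatible with finite
degree \cite[Remark 1.4, Proposition 2.4]{NTX}. The new observation is that
\emph{the points of $F^{-1}(A)$ at which a meridian of $D$ fails to lift to
a loop form a closed hypersurface of $X$}. With this, the wall never has to
be altered or its complement examined.

For connected $D$ another proof can be assembled from the literature,
although we have not seen this done. Libgober and Tib\u ar
\cite[Proposition 3.1]{LT} decompose $\C^n$ over paths leading to the
bifurcation values and show that $\C^n-D$ has the homotopy type of the wedge
of a circle with the suspension of $D$. Hence $\pi_1(\C^n-D)\cong\Z$. From
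there Jelonek and \.Zo\l\k{a}dek \cite[\S 2]{JZ} reach the conclusion by
separating the cases in which $F(X)$ meets or misses $D$; compare
\cite{NX}. Our argument needs no computation of a homotopy type or a
fundamental group and no division into cases, and it uses $f$ only near one
ray. It applies unchanged to disconnected $D$, where $\pi_1(\C^n-D)$ is
nonabelian.

It is also asked in \cite{NTX} whether it suffices for $D$ to be smooth and
connected. The preprint \cite[Theorems 1.2 and 2.1]{JZ} asserts that it
does, on the ground that $\pi_1(\C^n-D)$ is then always cyclic. Jelonek
later noted that this group can be nonabelian \cite[\S 1]{J}. In fact the
conclusion fails as well.

\begin{thm}\label{sharp}
For each $n\geq2$ there are a smooth connected hypersurface $D\subset\C^n$,
a simply connected variety $X$ and a surjective \'etale morphism
$X\to\C^n$ which is a three-sheeted covering over $\C^n-D$.
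\end{thm}

Section \ref{crossing} contains the whole proof of Theorem \ref{main}.
Section \ref{triple}, which is independent of it, proves Theorem
\ref{sharp}.

\section{A Crossing Argument}\label{crossing}

Let $D$ and $F$ be as in Theorem \ref{main}. Multiplying $f$ by a constant,
we may assume that the ray $[0,\infty)$ misses the finite set $B_f$. For
small $\epsilon>0$ so does the half-strip
$H=(-2\epsilon,\infty)\times(-2\epsilon,2\epsilon)\subset\C$. Since $H$ is
convex, $f$ is trivial over it, and we identify
\[
f^{-1}(H)=H\times D,\qquad A:=f^{-1}\bigl((0,\infty)\bigr)=(0,\infty)\times D.
\]
For $a=(t,p)\in A$, the \emph{meridian} $\mu_a$ is the loop in $\C^n-D$,
based at $a$, which runs once counterclockwise around
\[
\partial\bigl([-r,t]\times[-r,r]\bigr)\times\{p\},\qquad r=\min(t,\epsilon).
\]
It depends continuously on $a$, and it shrinks to a point as $a$ tends to a
point of $D$. It meets $A$ only at $a$, where it crosses in the direction
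of increasing $\operatorname{Im}f$.

\begin{prop}\label{loops}
If $d<\infty$, then every lift of a meridian to $X$ is a loop.
\end{prop}

\begin{proof}
Let $E$ be the set of $x\in F^{-1}(A)$ such that the lift of $\mu_{F(x)}$
starting at $x$ is not a loop. The endpoint of this lift varies continuously
with $x$ and lies in the same fibre as $x$. As $F$ is locally injective, $E$
is open and closed in $F^{-1}(A)$. Thus $E$ is a smooth real hypersurface in
$X$, co-oriented by $\operatorname{Im}(f\circ F)$.

No point $q\in F^{-1}(D)$ is a limit of points of $E$. Indeed, for $x$ near
$q$ the meridian $\mu_{F(x)}$ is small, so the local inverse of $F$ at $q$
lifts it to a loop at $x$. Since $A\cup D$ is closed in $\C^n$, it follows
that $E$ is closed in $X$. Signed intersection with $E$ therefore defines a
homomorphism $\pi_1(X)\to\Z$, which is zero because $H^1(X,\Z)=0$.

Suppose that $x\in E$. As $d<\infty$, some positive power of $\mu_{F(x)}$
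lifts to a loop at $x$. This loop crosses $E$ at $x$, and all of its
finitely many crossings are positive. Its intersection number with $E$ is
then nonzero, a contradiction. So $E$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d<\infty$. Any loop $\gamma$ in $\C^n-D$ bounds a disk in $\C^n$
transverse to $D$, so it is homotopic in $\C^n-D$ to a product of conjugates
of small circles around the points of intersection. Each such circle lies in
a set $(H-\{0\})\times N$ with $N$ a ball in $D$, where it is freely
homotopic to a power of a meridian. By Proposition \ref{loops}, every lift
of $\gamma$ is a loop. On the other hand $X-F^{-1}(D)$ is connected, because
$F^{-1}(D)$ is a closed submanifold of real codimension two. So any two
points of a fibre over $\C^n-D$ are joined by a lift of some loop, and
$d=1$.
\end{proof}

\begin{rmk}
The examples with $D=\{0\}\subset\C$ given in \cite{NTX} show where each
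hypothesis enters. For $z\mapsto z^d$ on $\C$, with $d>1$, the set $E$
consists of $d$ open rays and is not closed, since the map is not a local
diffeomorphism at $0$. For the same map on $\C^*$, the set $E$ is closed and
represents a nonzero class in $H^1$. For the exponential map, $E$ is closed
but no positive power of a meridian lifts to a loop.
\end{rmk}

\section{Construction of a triple cover}\label{triple}

We now prove Theorem \ref{sharp}. Taking products with $\C^{n-2}$ reduces it
to the case $n=2$. For $(a,c)\in\C^2$ consider the cubic
\[
P(u)=(a+c^2)u^3+3cu^2+3u+a ,
\]
with roots taken in $\PP^1$. In the coordinate $v=1/u$ it reads
$(a+c^2)+3cv+3v^2+av^3$. Let $D\subset\C^2$ be its discriminant curve, and
put
\[
X=\{(a,c,u)\in\C^2\times\PP^1 : u\text{ is a simple root of }P\}.
\]
The projection $F:X\to\C^2$ is \'etale and is a three-sheeted covering over
$\C^2-D$. The device of marking a simple root of a cubic is not ours. We
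recall it from geometric accounts of the counterexample to the Jacobian
conjecture announced by Alp\"oge in 2026, although no result about that map
is used here.

Set $y=1+cu$ and $\rho=P'(u)/3$. Then
\begin{equation}\label{formulas}
P=a(u^3+1)+u(y^2+y+1),\qquad \rho=au^2+y^2 .
\end{equation}

\begin{lem}\label{curve}
The cubic never has a triple root, so $F$ is surjective. At every root,
$(\partial_aP,\partial_cP)\neq(0,0)$. The curve $D$ is smooth and connected.
\end{lem}

\begin{proof}
If $P=(\alpha u+\beta)^3$, then $\alpha\beta^2=1$, $c=\alpha^2\beta$ and
$a=\beta^3$. Hence $c^2=\alpha^3=a+c^2$, so $\beta=0$, which is impossible.

If $\partial_aP=u^3+1$ and $\partial_cP=u^2(2cu+3)$ both vanish, then
$y=-1/2$ and $P=3u/4\neq0$. At $u=\infty$, in the coordinate $v$, the
derivative with respect to $a$ is $1$.

Near a point of $D$, the double root continues to a nondegenerate critical
point of the cubic, and $D$ is the zero set of the corresponding critical
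value. The differential of that value is $(\partial_aP,\partial_cP)\neq0$,
so $D$ is smooth.

The double root is infinite only at $(a,c)=(0,0)$, and it is never $0$.
Solving $P=\rho=0$ by (\ref{formulas}) shows that $D-\{(0,0)\}$ is the image
of the curve
\[
y^2=u^3(y+1),\qquad u\neq0,
\]
under $(u,y)\mapsto\bigl(-y^2/u^2,\,(y-1)/u\bigr)$. This curve is
irreducible, since its discriminant $u^3(u^3+4)$ with respect to $y$ is not
a square. Hence $D$ is irreducible.
\end{proof}

We use the following case of a lemma of Nori \cite[Lemma 1.5]{N}: if
$Y\to\C$ is a surjective smooth morphism from a smooth connected variety,
and its general fibre is connected, then the fundamental group of the
general fibre maps onto $\pi_1(Y)$.

\begin{lem}
The surface $X$ is simply connected.
\end{lem}

\begin{proof}
Let $X_0\subset X$ be the dense open set where $u\neq\infty$. The map
$u:X_0\to\C$ is smooth by Lemma \ref{curve} and surjective by
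(\ref{formulas}). Over $u^3\neq0,-1$ the functions $u,y$ are coordinates,
and (\ref{formulas}) gives
\[
(u^3+1)\rho=\eta^2-s,\qquad\text{where }\ \eta=y-u^3/2,\quad s=u^3(u^3+4)/4 .
\]
This dense part of $X_0$ is thus the Zariski open set $\eta^2\neq s$,
$u^3\neq0,-1$ in the $(u,\eta)$-plane. So $X_0$ and $X$ are connected, and
the general fibre of $u$ is $\C$ minus two points.

At a root of $u^3+4$ the function $s$ is a local coordinate on the $u$-line.
The part of $X_0$ over a small disk there is
\[
T=\{(s,\eta): |s|<\delta,\ \eta^2\neq s\}.
\]
The scalings $(s,\eta)\mapsto(\lambda^2s,\lambda\eta)$, $0<\lambda\leq1$,
preserve $T$ and shrink any compact subset of
$\{\eta^2\neq s\}\cong\C\times\C^*$ into it, so $\pi_1(T)\cong\Z$. As $T$
contains a general fibre, Nori's lemma shows that $\pi_1(X_0)$ is cyclic.

The function $\rho$ has no zeros on $X_0$, and $P=0$ gives
$\rho=-cu-2-a/u$. Along the curve $X-X_0=\{a=-c^2,\ c\neq0,\ v=0\}$ the
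functions $c,v$ are local coordinates on $X$, so $\rho$ has a simple pole
there. A small loop around this curve is therefore sent by $\rho$ to a
generator of $\pi_1(\C^*)$, and so it generates the cyclic group
$\pi_1(X_0)$. This loop is null-homotopic in $X$. Since
$\pi_1(X_0)\to\pi_1(X)$ is onto, $\pi_1(X)$ is trivial.
\end{proof}

The two lemmas prove Theorem \ref{sharp}. Explicitly, $D$ is the sextic
$(a^2+ac^2-c)^2=4a(ac-1)$, and by Theorem \ref{main} it is bifurcated.

\end{document}
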